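\documentclass[amsmath,amssymb]{revtex4}

\begin{document}
\title{Nonlocal competition and logistic growth: critical diffusion,
colonies and sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logistic growth with diffusion and long range competition is studied
beyond the linear regime. For an even kernel of variance $\sigma^2$, in
any dimension, the homogeneous state is shown to attract every nonzero
population once the width $W$ of the Fisher front is at least
$\sigma/\sqrt2$. This universal constant is optimal up to a factor of two.
For nearest neighbor competition on a lattice, the exact nonlinear
threshold and the exact maximal population are obtained. For top hat
competition in $d$ dimensions, the mean population never exceeds $2^d$
times the density of the best sphere packing. In dimensions $1,2,3,8$ and
$24$ we construct spiky steady states that approach this value as
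$W\to0$. In dimensions $1,2,8$ and $24$ the smallest shortfall, over all
stationary and time dependent solutions, is of exact order $W^{2/3}$.
\end{abstract}

\maketitle

\section{Introduction}

Competition at a distance can break a uniform population into separated
colonies. This segregation is seen in rate equations
\cite{britton,fuentes,shnerb,MS,pigolotti} and in particle models
\cite{garcia,birch}, where it also raises the number of individuals that
the habitat supports. The standard description is the Fisher-KPP equation
with a nonlocal loss term,
\begin{equation}\label{main}
\partial_t u=D\nabla^2u+u\,(1-\gamma*u),\qquad x\in\mathbb R^d ,\quad D>0 .
\end{equation}
In these units the homogeneous state is $u=1$ and the Fisher front has
width $W=\sqrt D$. The kernel $\gamma\ge0$ is assumed to be even, to have
unit integral, and to be bounded below by a positive constant near the
origin. Its variance $\sigma^2=\max_{|e|=1}\int(e\cdot x)^2\gamma\,dx$ is
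assumed finite. The \emph{top hat} kernel is $\gamma=\mathbf 1_B/|B|$,
where $B$ is the unit ball.

Maruvka and Shnerb \cite{MS} reached two general conclusions about this
process: a wide enough front prevents the bifurcation, and a narrower
front gives a larger population. The first rests on linearization about
the homogeneous state. The second rests on single mode solutions and on
simulations. This leaves open whether patterns of finite amplitude survive
when the front is wide, and how large the population can become when it is
narrow.

Partial answers to the first question are known. Steady states are
constant when the diffusion is large enough \cite{BNPR,AK}, and a Lyapunov
functional gives convergence for positive definite kernels on bounded
domains \cite{pouchol}. On the line, Addario-Berry, Berestycki and
Penington \cite{ABP} proved convergence behind the front under an explicit
condition, which needs no second moment. For the top hat their condition
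reads $D\ge2\times10^9$. As for the second question, periodic steady states
are known to exist for suitable kernels \cite{HR}. Their small $D$ limit
was studied in one dimension in \cite{PG} and, for the top hat, by matched
asymptotics in \cite{needham}. Without diffusion the problem is
variational. It is then related to the Motzkin-Straus theorem
\cite{motzkin,bomze} and to the close packed ground states of penetrable
spheres \cite{suto}. With diffusion, Eq.~(\ref{main}) is no longer the
gradient flow of this energy, so that patterns cannot be obtained by
minimizing it.

Here both questions are treated for the full nonlinear dynamics. We show
that $D\ge\sigma^2/2$ excludes every pattern, in every dimension. For the
one dimensional top hat this is $D\ge1/6$. We also show that the maximal
population $P(D)$ under top hat competition obeys
\begin{equation}\label{law}
P(D)\le2^d\Delta_d,\qquad
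c\,D^{1/3}\le1-\frac{P(D)}{2^d\Delta_d}\le C\,D^{1/3}\quad(D\to0),
\end{equation}
where $\Delta_d$ is the optimal sphere packing density. The first bound
holds for all $d$, and the two sided estimate for $d=1,2,8,24$. Its right
hand inequality, and hence the limit $P(D)\to2^d\Delta_d$, also holds for
$d=3$. To our knowledge, neither this limit nor its rate has been obtained
before for Eq.~(\ref{main}).

A few conventions are needed. Initial data are bounded, nonnegative and
not identically zero. The initiation is called \emph{global} if they are
bounded away from zero. The \emph{mean population} of a solution is the
upper limit, as $T,L\to\infty$, of the average of $u$ over $1\le t\le T$,
$x\in[-L,L]^d$. Its supremum over all solutions is $P(D)$. For a given
solution we choose a sequence $(T,L)$ realizing the upper limit, and write
$\langle F\rangle$ for the generalized limit (along a fixed ultrafilter) of
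the averages of a bounded function $F$. This average is linear, positive
and translation invariant. It vanishes on bounded derivatives of bounded
functions. The letters $c,C$ denote positive constants that may change from
line to line. In Secs.~\ref{spiky} and \ref{pop} they depend only on $d$,
unless a subscript says otherwise.

The paper proceeds as follows. The second section deals with the upper
critical diffusion, first for a general kernel and then on the lattice. The
third constructs the spiky steady states, and the fourth bounds the
population of an arbitrary solution. Invasion from a local seed is
considered in the fifth section, and some remarks close the paper. The a
priori estimates are collected in Appendix A.

\section{Upper critical diffusion}\label{upper}

\subsection{General kernel}

Let $D\ge\sigma^2/2$, and consider a solution defined for all real $t$,
with $0<\alpha\le u\le M$. The deviation $w=u-1$ satisfies the exact
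equation
\begin{equation}\label{split}
\partial_t w=\mathcal Lw-(\gamma*u)\,w,\qquad
\mathcal Lw=D\nabla^2w+w-\gamma*w .
\end{equation}
The last term in the equation is damping, whatever the amplitude of $w$.
The operator $\mathcal L$ is nonpositive, because its symbol is
\[
-Dk^2+\int(1-\cos k\cdot x)\,\gamma\,dx\le(\sigma^2/2-D)k^2\le0 .
\]

Since $w$ need not be square integrable, we localize. Let
$\chi=\chi_0((x-x_0)/R)$, where $\chi_0$ is smooth, equals $1$ on $B$ and
vanishes outside $2B$. Set $E(x_0,t)=\int\chi^2w^2$, and let $E_*<\infty$
be its supremum over $x_0$ and $t$. Integration by parts and the evenness
of $\gamma$ give
\[
\int\chi^2w\,\mathcal Lw=\int\chi w\,\mathcal L(\chi w)
+D\int|\nabla\chi|^2w^2
-\frac12\iint\gamma(z)[\chi(x+z)-\chi(x)]^2w(x)w(x+z)\,dx\,dz .
\]
The first term on the right is nonpositive. In the last one, the squared
bracket is at most $C|z|^2/R^2$. For fixed $z$ it is supported in two balls
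of radius $2R$, and the integral of $w^2$ over any such ball is at most
$CE_*$. By Cauchy-Schwarz, the last two terms are therefore bounded by
$CE_*/R^2$, with $C$ independent of $R$. As $\gamma*u\ge\alpha$, we obtain
\[
\tfrac12\partial_tE\le-\alpha E+CE_*/R^2 .
\]
Integration from $t=-\infty$ gives $E_*\le CE_*/(\alpha R^2)$, so that
$E_*=0$ for large $R$. This proves:

\medskip\noindent
\textbf{(I)} \emph{If $D\ge\sigma^2/2$, the only solution of
Eq.~(\ref{main}) that exists for all real $t$ and stays between two
positive constants is $u=1$.}
\medskip

Stationary, drifting and oscillating patterns are thus excluded together.
The constant cannot be improved by much. Take kernels that concentrate on
two points $\pm\sigma e$. The growth rate of the mode $k=5e/(2\sigma)$
about $u=1$ tends to $-\cos(5/2)-25D/(4\sigma^2)$, which is positive at
$D=\sigma^2/8$. Hence the smallest front width that guarantees stability
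for all kernels lies between $\sigma/\sqrt8$ and $\sigma/\sqrt2$.

\subsection{Nearest neighbor interactions}

For the lattice model of \cite{shnerb,MS} the threshold can be found
exactly. On $\mathbb Z^d$, with $\gamma_1>0$, the model is
\begin{equation}\label{lat}
\dot u_n=D\sum_{m\sim n}(u_m-u_n)
+u_n\Big(1-u_n-\gamma_1\sum_{m\sim n}u_m\Big).
\end{equation}
Put $\Gamma=2d\gamma_1$, $\beta=4dD$, $a=D/\gamma_1$ and
$u_*=1/(1+\Gamma)$. If $s_n$ is the mean of $u$ over the neighbors of $n$,
Eq.~(\ref{lat}) becomes
\begin{equation}\label{lat2}
\dot u_n=\Gamma(a-u_n)(s_n-u_n)+u_n(1-u_n/u_*).
\end{equation}
Assume global initiation. Comparison with the local logistic equation
bounds $u$ from above. The coupling in (\ref{lat2}) is positive where
$u_n<a$, so the maximum principle gives $u_n\ge\min(a,u_*,\inf u(0))$.

Let $H=\limsup_{t\to\infty}\sup_nu_n$ and
$h=\liminf_{t\to\infty}\inf_nu_n>0$. Translating in space and time and
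passing to a limit, we find a solution with values in $[h,H]$ that attains
$H$ at some site and time. There $\dot u_n=0$. The same holds for $h$, and
(\ref{lat2}) yields
\begin{equation}\label{Hh}
H(H/u_*-1)\le\Gamma(H-a)_+(H-h),\qquad
h(1-h/u_*)\le\Gamma(h-a)_+(H-h).
\end{equation}
If $H=h$, both equal $u_*$. If $h\le a$, the second inequality gives
$u_*\le h\le a$. The first then gives
$(1+\Gamma)(H-u_*)\le\Gamma(H-u_*)_+$, and again $H=h=u_*$.

There remains the case $H>h>a$. We add the two inequalities (\ref{Hh}),
once as they stand and once after dividing them by $H$ and $h$
respectively. Cancelling $H-h$ and using $\Gamma a=\beta/2$ gives
\[
H+h\le1-\beta,\qquad
\frac\beta2\Big(\frac1H+\frac1h\Big)\le\Gamma-1 .
\]
Since $1/H+1/h>4/(H+h)$, this requires $2\beta<(\Gamma-1)(1-\beta)$, that
is,
\begin{equation}\label{Dc}
D<D_c\equiv\frac{\Gamma-1}{4d(\Gamma+1)} .
\end{equation}
Conversely, for $D<D_c$ there is a checkerboard steady state. Substitution
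shows that its two values have sum $1-\beta$ and product
$\beta(1-\beta)/[2(\Gamma-1)]$. They are positive and distinct by
(\ref{Dc}).

No solution has a larger population than this checkerboard. Let
$A=\langle u\rangle$ and, on each bond, $S=(u_n+u_m)/2$ and $\Pi=u_nu_m$.
The identities $\langle\dot u\rangle=0$ and $\langle\dot u/u\rangle=0$,
averaged over the bonds, read
\[
A=2\langle S^2\rangle+(\Gamma-1)\langle\Pi\rangle,\qquad
\beta\big(\langle S^2/\Pi\rangle-1\big)=(1+\Gamma)A-1 .
\]
Here $\Gamma>1$, so the first identity gives
$0<\langle\Pi\rangle\le A(1-2A)/(\Gamma-1)$. By Cauchy-Schwarz,
$\langle S^2/\Pi\rangle\ge A^2/\langle\Pi\rangle\ge(\Gamma-1)A/(1-2A)$.
The second identity then implies
\[
[(1+\Gamma)A-1]\,[1-2A-\beta]\ge0 .
\]
Thus $A\le u_*$ or $A\le(1-\beta)/2$, and the latter bound is the larger
one when $D<D_c$. We conclude:

\medskip\noindent
\textbf{(II)} \emph{For $D\ge D_c$, every globally initiated solution of
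Eq.~(\ref{lat}) converges uniformly to $u_*$. For $0<D<D_c$, the largest
mean population of such a solution is exactly $(1-4dD)/2$, and it is
attained by the checkerboard.}
\medskip

For $d=1$, these are the linear threshold and the single mode population
computed in \cite{MS}. Both are now seen to be exact for the whole
dynamics, in any dimension.

\section{The spiky phase}\label{spiky}

In this section and the next the kernel is the top hat. It is convenient
to use $\nu=u/|B|$, which satisfies
\begin{equation}\label{nu}
\partial_t\nu=D\nabla^2\nu+\nu(1-V),\qquad
V(x)=\int_{|y-x|<1}\nu(y)\,dy .
\end{equation}
Let $\rho_*$ be the largest number density of a set of points with mutual
distances at least $1$, so that $|B|\rho_*=2^d\Delta_d$. We construct
steady states with one colony of mass close to $1$ at each site of a
slightly dilated optimal lattice. The colonies confine one another from a
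distance, much as in the long range segregation problem of \cite{CPQ}.

\subsection{Geometry}

For $d=1,2,3,8,24$, the density $\rho_*$ is attained by a lattice
$\Lambda_0$ of minimal distance $1$. These are the integer, triangular,
face centered cubic, $E_8$ and Leech lattices
\cite{CS,hales,viazovska,CKMRV}. Let $\mathcal S=-\mathcal S$ be the set of
unit vectors of $\Lambda_0$. We use two properties. First, the covering
radius is at most $1/\sqrt2$ \cite{CS}. Second,
\begin{equation}\label{angle}
\max_{n\in\mathcal S}n\cdot e\ge\sqrt{5/28}>1/\sqrt8
\qquad\hbox{for every unit vector }e .
\end{equation}
For $d\le3$ this holds because the mean of $(n\cdot e)^2$ over $\mathcal S$
is $1/d$. For $d=8,24$ the set $\mathcal S$ is a spherical $7$-design
\cite{CS}, so the ratio of the means of $(n\cdot e)^6$ and $(n\cdot e)^4$
is $5/(d+4)$.

Let $Q=\{\xi:\ n\cdot\xi<1/2\hbox{ for all }n\in\mathcal S\}$. This bounded
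polytope is an interval, a hexagon and a rhombic dodecahedron for
$d=1,2,3$. Let $\lambda_Q$ be the lowest Dirichlet eigenvalue of
$-\nabla^2$ in $Q$, and set
\begin{equation}\label{delta}
\delta=(2\lambda_QD/d)^{1/3},\qquad
\eta=D/\delta^2=d\delta/(2\lambda_Q).
\end{equation}
From here on $D$ is small, and so are $\delta$ and $\eta$.

We seek a state with the periods $\Lambda=(1+\delta)\Lambda_0$. In the
variable $\xi=x/\delta$ it lives on the torus
$\mathbb T=\mathbb R^d/(\delta^{-1}\Lambda)$. We represent $\mathbb T$ by
the Voronoi cell of the origin, where $|x|\le(1+\delta)/\sqrt2<1$. Let
$1+N(\xi)$ be the number of points of $\Lambda$ at distance less than $1$
from $x=\delta\xi$. Then $N$ is even and $0\le N\le C$.

For $n\in\mathcal S$, the inequality $|x-(1+\delta)n|<1$ implies
$n\cdot x>\delta$, and it is implied by $n\cdot x>\delta+|x|^2/2$. For
small $x$ no longer lattice vector is within reach. Thus, on any fixed
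bounded set of $\xi$,
\begin{equation}\label{N1}
\#\{n:\ n\cdot\xi>1+C\delta\}\le N(\xi)\le\#\{n:\ n\cdot\xi>1\}.
\end{equation}
Moreover, (\ref{angle}) gives $\max_nn\cdot x-|x|^2/2\ge c|x|$ throughout
the cell. Hence there is a constant $R$ such that
\begin{equation}\label{N2}
N(\xi)\ge1\qquad\hbox{for }|\xi|\ge R .
\end{equation}

Write $\nu=m\,\delta^{-d}p(\xi)$, where $p$ is a probability density on
$\mathbb T$. Then $V=m(1+U)$, and the stationary form of (\ref{nu}) is
\begin{equation}\label{eig}
-\eta\nabla^2p+mUp=\lambda p,\qquad U=N*p,\qquad m+\lambda=1 .
\end{equation}

\subsection{A problem with a barrier}

To keep the colony in one piece we add an artificial barrier, which will
turn out to be inactive. Let $O=\mathbb T\setminus\frac32Q$,
$I=\frac74Q$ and $b=\eta^{1/4}$. Let $\mathcal K\subset L^1(\mathbb T)$ be
the closed convex set of even probability densities with mass at most
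$\eta$ outside $I$. For $p\in\mathcal K$ define
\[
\widetilde U=\max(N*p,\ b\,\mathbf 1_O).
\]
The lowest eigenvalue $\lambda(m)$ of $-\eta\nabla^2+m\widetilde U$ is
continuous and nondecreasing in $m$, with $\lambda(0)=0$. So there is
exactly one $m\in(0,1]$ with $m+\lambda(m)=1$. Let $\tilde p$ be the
corresponding positive eigenfunction, with unit integral. It is even,
because the eigenvalue is simple. The map $p\mapsto\tilde p$ is continuous,
since $\widetilde U$ depends continuously on $p$ in the supremum norm. At
fixed $D$ it is compact, by elliptic regularity.

Let us check that it preserves $\mathcal K$. By (\ref{N1}),
$N(\xi-\xi')=0$ for $\xi\in\frac14Q$ and $\xi'\in I$. Therefore
$\widetilde U\le C\eta$ on $\frac14Q$, and a trial function supported there
gives
\begin{equation}\label{lam}
\lambda\le C\eta,\qquad m\ge1/2 .
\end{equation}
Multiplying the eigenvalue equation by a smooth function $\chi$ and
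integrating, we have
\begin{equation}\label{test}
\int\chi\,(m\widetilde U-\lambda)\,\tilde p=\eta\int\tilde p\,\nabla^2\chi .
\end{equation}
The choice $\chi=1$ gives $\int_O\tilde p\le C\eta/b$. Next choose
$0\le\chi\le1$ with $\chi=0$ on $\frac32Q$ and $\chi=1$ outside $I$. On $O$
we have $m\widetilde U-\lambda\ge b/4$, so
\begin{equation}\label{theta}
\theta\equiv\int_{\mathbb T\setminus I}\tilde p
\le\frac{C\eta}{b}\int_O\tilde p\le C\eta^{3/2}\le\eta .
\end{equation}
Schauder's theorem now provides a fixed point $p=\tilde p$, which satisfies
(\ref{lam}) and (\ref{theta}). Since $-\nabla^2p\le Cp$ and $\int p=1$, the
local maximum principle \cite{GT} also gives $p\le C$.

\subsection{Removal of the barrier}

It must be shown that the neighboring colonies alone produce $U\ge b$ on
$O$. The relevant quantities are the tails of the colony,
\[
F_n(a)=\int_{I\cap\{n\cdot\xi>a\}}p,\qquad n\in\mathcal S .
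\]
By (\ref{N1}) and the evenness of $p$, for $\xi\in2Q$ and every
$n\in\mathcal S$,
\begin{equation}\label{Ubd}
F_n(1-n\cdot\xi+C\delta)\le U(\xi)\le
\sum_{n'\in\mathcal S}F_{n'}(1-n'\cdot\xi)+C\theta .
\end{equation}
The left inequality says that a long tail is suppressed by its own mirror
image in the next colony. We exploit this with an estimate of the
Keller-Osserman type \cite{KO}.

Fix a small $\kappa>0$; the required smallness of $D$ may depend on it. Let
$\omega(s)$ be smooth and nondecreasing, equal to $0$ for $s\le a$ and to
$1$ for $s\ge a+\kappa$. Let $\zeta\ge0$ be a cutoff equal to $1$ on $I$
and supported in $2Q$. Use $\chi=\omega(n\cdot\xi)^4\zeta$ in (\ref{test}),
and put $A=\int_I\omega^4p$. Then
\[
F_n(a+\kappa)\le A\le F_n(a).
\]
We have $|\nabla^2\chi|\le C_\kappa\omega^2$ on $I$ and
$|\nabla^2\chi|\le C_\kappa$ elsewhere. Also,
$\int_I\omega^2p\le\sqrt{AF_n(a)}$ by Cauchy-Schwarz. With (\ref{lam}) and
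(\ref{Ubd}), this gives
\begin{equation}\label{KOeq}
F_n(1-a+C\delta)\,A\le C_\kappa\,\eta\Big(\sqrt{AF_n(a)}+\theta\Big).
\end{equation}
For $a=\frac12+\kappa$ the first factor is at least $F_n(a)$. Thus
$y=\sqrt{AF_n(a)}$ satisfies $y^2\le C_\kappa\eta(y+\eta)$, whence
$y\le C_\kappa\eta$. Since $A\le y$,
\begin{equation}\label{tail}
F_n(\tfrac12+2\kappa)\le C_\kappa\eta .
\end{equation}

Two consequences follow. First, (\ref{Ubd}) gives
$\widetilde U=U\le C_\kappa\eta$ on $(1-4\kappa)Q$, so that
$|\nabla^2p|\le C_\kappa p$ there. Second, the mass outside $(1+4\kappa)Q$
is at most $C_\kappa\eta$. The shell between $(1-5\kappa)Q$ and
$(1+4\kappa)Q$ carries a mass of at most $C\kappa$, because $p\le C$. For
small $\kappa$, at least half of the mass therefore lies in $(1-5\kappa)Q$.
Harnack's inequality \cite{GT} yields
\begin{equation}\label{harn}
p\ge c_\kappa\qquad\hbox{on }(1-5\kappa)Q .
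\end{equation}

Now let $\xi\in O$. If $|\xi|\ge R+1$, then (\ref{N2}) gives
$N(\xi-\xi')\ge1$ for $|\xi'|<1/20$. Otherwise, choose $n$ with
$n\cdot\xi\ge3/4$. Then (\ref{N1}) gives $N(\xi-\xi')\ge1$ for
$|\xi'+n/3|<1/20$, since $\frac34+\frac13-\frac1{20}>1$. Both of these
small balls lie in $(1-5\kappa)Q$, so $U(\xi)\ge c_\kappa>b$ by
(\ref{harn}). Hence $\widetilde U=U$ everywhere, and $p$ solves
(\ref{eig}). By elliptic regularity it defines a smooth positive steady
state.

\subsection{The mass of a colony}

Apply (\ref{KOeq}) once more, with $a=\frac12+3\kappa$. Its first factor is
now at least $c_\kappa$ by (\ref{harn}), while
$A\le F_n(a)\le C_\kappa\eta$ by (\ref{tail}). It follows that
$F_n(\frac12+4\kappa)\le C_\kappa\eta^2$. By (\ref{theta}) and (\ref{Ubd}),
$U\le C_\kappa\eta^{3/2}$ on $(1-8\kappa)Q$. The Dirichlet ground state of
this polytope, used as a trial function, gives
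\[
\lambda\le\eta\lambda_Q(1-8\kappa)^{-2}+C_\kappa\eta^{3/2}.
\]
The state $p$ does not depend on $\kappa$, so
$\lambda\le(1+o(1))\eta\lambda_Q$. Its mean population is
$|B|\rho_*(1+\delta)^{-d}(1-\lambda)$. With (\ref{delta}) we arrive at:

\medskip\noindent
\textbf{(III)} \emph{For $d=1,2,3,8,24$ and all small $D$, Eq.~(\ref{main})
with the top hat kernel has a positive periodic steady state whose mean
population is at least}
\begin{equation}\label{lower}
2^d\Delta_d\Big[1-\big(\tfrac32+o(1)\big)\big(2d^2\lambda_QD\big)^{1/3}\Big].
\end{equation}

The choice of $\delta$ balances two losses. The dilation costs a fraction
$d\delta$ of the colonies, and confinement costs each colony a fraction of
about $\lambda_QD/\delta^2$ of its mass.

\section{Spatial segregation and total population}\label{pop}

We now consider an arbitrary solution of (\ref{nu}), with no assumption of
periodicity or stationarity. Define its density and pair function by
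\[
\rho=\langle\nu\rangle,\qquad g(z)=\langle\nu(x)\nu(x+z)\rangle\ge0 .
\]
By Appendix A, $\nu$ and its derivatives are bounded for $t\ge1$. Hence
$\langle\nu\,(f*\nu)\rangle=\int fg$ for any integrable even $f$. Averaging
Eq.~(\ref{nu}) gives
\begin{equation}\label{bal}
\int_{|z|<1}g=\langle\nu V\rangle=\rho .
\end{equation}

\subsection{The packing bound}

For every $s>0$ we claim that
\begin{equation}\label{turan}
\int_{|z|<s}g\ge s^d\rho^2/\rho_* .
\end{equation}
This is a continuum form of the Motzkin-Straus inequality. We prove it by
the random ordering argument of Caro and Wei \cite{AS}, which in the
continuum is Mat\'ern thinning.

Fix $t$, and let $V_s(x)=\int_{|y-x|<s}\nu\,dy$. Take a Poisson process of
points $(x,\tau)$ in $[-L,L]^d\times(0,\infty)$, with intensity
$\nu\,dx\,d\tau$. Keep a point if no point with smaller $\tau$ lies at
spatial distance less than $s$. The expected number kept is at least
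$\int\!\!\int\nu e^{-\tau V_s}d\tau\,dx=\int\nu/V_s$. The points kept have
mutual distances at least $s$, and this persists if they are repeated with
period $2L+s$. Therefore
\[
\int_{[-L,L]^d}\nu/V_s\le\rho_*s^{-d}(2L+s)^d .
\]
Cauchy-Schwarz in space and time gives
$\rho^2\le\rho_*s^{-d}\langle\nu V_s\rangle$, which is (\ref{turan}).

At $s=1$, Eqs.~(\ref{bal}) and (\ref{turan}) give $\rho\le\rho_*$. Together
with (III), this shows:

\medskip\noindent
\textbf{(IV)} \emph{For the top hat kernel, $P(D)\le2^d\Delta_d$ in every
dimension and for every $D>0$. For $d=1,2,3,8,24$ one has
$\lim_{D\to0}P(D)=2^d\Delta_d$.}
\medskip

The limits in these five dimensions are, respectively,
\[
2,\qquad \frac{2\pi}{\sqrt3}\approx3.63,\qquad
\frac{4\sqrt2\,\pi}{3}\approx5.92,\qquad
\frac{2\pi^4}{3}\approx64.9,\qquad
\frac{2^{24}\pi^{12}}{12!}\approx3.2\times10^4 .
\]

\subsection{The cost of diffusion}

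It remains to show that no solution beats the power $D^{1/3}$ in
(\ref{lower}). For $d=1,2,8,24$ there is a smooth integrable radial
function $f$, with integrable Fourier transform
$\hat f(k)=\int fe^{-2\pi ik\cdot z}dz$, such that
\begin{equation}\label{CE}
f(0)=1,\qquad f\le0\ \hbox{ for }|z|\ge1,\qquad
\hat f\ge0,\qquad\hat f(0)=1/\rho_* .
\end{equation}
These are the sharp functions for the Cohn-Elkies bound \cite{CE}. For
$d=1$ one takes $f=(\sin\pi z/\pi z)^2/(1-z^2)$. Schwartz functions with
these properties were constructed in \cite{viazovska,CKMRV} for $d=8,24$,
and in the recent computer assisted preprint \cite{planar} for $d=2$. Only
the planar case of (V) below depends on that preprint.

Two further properties follow from (\ref{CE}). Since $\hat f\ge0$, we have
$f(z)<1$ for $z\ne0$. Also, $f(1)=0$ and $f'(1)<0$, which is explicit for
$d=1$. In the other dimensions, use Poisson summation,
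\[
\sum_{z\in\Lambda_0}f(sz)=\rho_*s^{-d}\sum_{k\in\Lambda_0^*}\hat f(k/s).
\]
At $s=1$, the signs force every term with $z\ne0$ or $k\ne0$ to vanish.
These zeros are critical points, except those with $|z|=1$.
Differentiating at $s=1$ then gives $|\mathcal S|f'(1)=-d$. Consequently
$f(z)\le-c(|z|-1)$ for $1\le|z|\le s_0$, with some $s_0>1$.

Suppose that $\rho\ge\rho_*(1-\epsilon)$, with $\epsilon>0$ small. Apply
Parseval's identity to $\nu-\rho$ restricted to a large box. The boundary
terms are negligible because $f$ is integrable, so $\hat f\ge0$ gives
$\int fg\ge\rho^2/\rho_*$. Subtracting this from (\ref{bal}),
\[
\int(\mathbf 1_B-f)\,g\le\rho-\rho^2/\rho_*\le\rho_*\epsilon .
\]
The integrand is nonnegative. Writing $G(s,s')=\int_{s<|z|<s'}g$, we deduce
\begin{equation}\label{shells}
G(\tfrac12,1)\le C\epsilon,\qquad
G(1+r,s_0)\le C\epsilon/r\qquad(0<r<s_0-1).
\end{equation}
On the other hand, (\ref{bal}) and (\ref{turan}) give
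$G(1,s_0)\ge\rho\,[s_0^d(1-\epsilon)-1]\ge c_1>0$. Take $r=K\epsilon$, with
$K$ a large constant. Then $G(1,1+r)\ge c_1/2$. In words, the pair function
has a peak of finite weight and of width $O(\epsilon)$ just outside the
range of competition.

Diffusion opposes such a peak. Fix a smooth $\psi_0\ge0$, supported in
$[-2,3]$, with $\psi_0''\le-1$ on $[0,1]$. Let
$\psi(z)=\psi_0((|z|-1)/r)$. By (\ref{shells}),
\begin{equation}\label{peak}
-\int g\,\nabla^2\psi\ge r^{-2}\big[(1-Cr)\,G(1,1+r)-C\epsilon-C/K\big]
\ge\frac{c_1}{4r^2},
\end{equation}
provided $K$ is fixed large enough and then $\epsilon\le\epsilon_0(d)$. The
time derivative of $\nu\,(\psi*\nu)$ has zero average, so Eq.~(\ref{nu})
gives
\begin{equation}\label{virial}
-D\int g\,\nabla^2\psi=\big\langle\nu\,(1-V)\,(\psi*\nu)\big\rangle .
\end{equation}

To bound the right hand side, let $m(x,t)=\int_{|y-x|<1/2}\nu\,dy\le V$.
Appendix A shows that $m\le1/(1-e^{-t})$, whatever the value of $D$. Hence
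$0\le\psi*\nu\le C$ for $t\ge1$, and $\langle\nu(m-1)_+\rangle=0$. Using
(\ref{bal}) and (\ref{shells}),
\[
\langle\nu(1-V)_+\rangle\le\langle\nu(1-m)_+\rangle
=\langle\nu(1-m)\rangle=\langle\nu(V-m)\rangle
=G(\tfrac12,1)\le C\epsilon .
\]
Equations (\ref{peak}) and (\ref{virial}) now give
$D/(K\epsilon)^2\le C\epsilon$, that is, $\epsilon^3\ge cD$. We have
proved:

\medskip\noindent
\textbf{(V)} \emph{For the top hat kernel in dimensions $d=1,2,8,24$, there
is $c>0$ such that every solution with $0<D\le1$ has mean population at
most $2^d\Delta_d\,(1-cD^{1/3})$.}
\medskip

Statements (III), (IV) and (V) together give Eq.~(\ref{law}).

\section{Local initiation}\label{local}

Let us return to a general kernel with $D\ge\sigma^2/2$, and start from any
nonzero population, for example a single colony. Fix $v<v'<2\sqrt D$. By
Appendix A, at late times $u$ lies between two positive constants in the
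region $|x|\le v't$.

Take any sequence $t_j\to\infty$ and any points $|x_j|\le vt_j$. By the
derivative bounds, a subsequence of $u(x_j+x,t_j+t)$ converges locally
uniformly, together with its derivatives. The convolution passes to the
limit by dominated convergence. The limit solves Eq.~(\ref{main}) for all
real $t$ and lies between the same two constants, so it equals $1$ by (I).
After global initiation the lower bound holds everywhere, and the $x_j$ may
be arbitrary. Hence:

\medskip\noindent
\textbf{(VI)} \emph{If $D\ge\sigma^2/2$, every solution of
Eq.~(\ref{main}) satisfies $\sup_{|x|\le vt}|u(x,t)-1|\to0$ for each
$v<2\sqrt D$. After global initiation, $u\to1$ uniformly on $\mathbb R^d$.}
\medskip

In this regime the invading front leaves no modulation and no defects in
the bulk of its wake.

\section{Conclusions and remarks}

The control of segregation by the Fisher width, proposed in \cite{MS},
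holds for the full nonlinear dynamics. When $W\ge\sigma/\sqrt2$ the
population becomes homogeneous, whatever the shape of the kernel. When $W$
is small, the best that a population with top hat competition can do is set
by the sphere packing problem. In the plane, segregation can multiply the
carrying capacity by almost $2\pi/\sqrt3$, and never by more. The colonies
constructed here have a width of order $W^{2/3}$, much larger than $W$
itself, and the unavoidable loss of population is of the same order.

Several questions are not settled by this work. The best universal constant
in (I) is only located between $1/8$ and $1/2$. The stability of the states
in (III) has not been examined. We expect that the coefficient in
(\ref{lower}) is optimal and that (V) also holds for $d=3$, but we have
proved neither. In the remaining dimensions we have only the upper bound in
(IV), because our construction uses one colony per lattice cell.

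\section*{Appendix A}

This appendix derives the a priori estimates used above. They extend to any
dimension the one dimensional bounds of Hamel and Ryzhik \cite{HR}. The
pointwise comparison of $u(x)$ with $u(y)$ follows an idea of \cite{BHR}.

Choose $\gamma_0,r_0>0$ with $\gamma\ge\gamma_0$ on $|x|<2r_0$, and set
$m(x,t)=\gamma_0\int_{|y-x|<r_0}u\,dy$. For the top hat we take
$\gamma_0=1/|B|$ and $r_0=1/2$. If $|y-x|<r_0$, then
$(\gamma*u)(y)\ge m(x)$. Integrating Eq.~(\ref{main}) over this ball gives
\[
\partial_tm\le D\nabla^2m+m(1-m),
\]
and comparison yields $m\le1/(1-e^{-t})$.

Let $\mathcal G$ be the heat kernel of $D\nabla^2$ at time $1$. We have
$u(t)\le e^t\sup u(0)$ and $u(t+1)\le e\,\mathcal G*u(t)$. With the bound
on $m$, these show that $u\le M$ for all $t$, with some constant $M$.
Parabolic regularity then bounds the derivatives for $t\ge1$.

For the lower bound, note that for $t\ge1$
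\[
e^{-M}\mathcal G*u(t-1)\le u(t)\le e\,\mathcal G*u(t-1),\qquad
\int\frac{\mathcal G(y-z)^2}{\mathcal G(x-z)}\,dz=e^{|x-y|^2/2D}.
\]
By Cauchy-Schwarz,
\[
u(y,t)\le C_M\sqrt{u(x,t)}\;e^{|x-y|^2/4D}.
\]
Since $\gamma$ is integrable and $u\le M$, it follows that for each
$0<\varepsilon<1$ there is $u_1>0$ such that $\gamma*u\le\varepsilon$
wherever $u\le u_1$. Choose $J$ so large that
$(1-\varepsilon)(1-Ju_1)\le-M$. Considering $u\le u_1$ and $u>u_1$
separately, we obtain for $t\ge1$
\[
\partial_tu\ge D\nabla^2u+(1-\varepsilon)\,u\,(1-Ju).
\]
Thus $u$ is a supersolution of a local Fisher-KPP equation. By the theorem
of Aronson and Weinberger \cite{AW},
\[
\liminf_{t\to\infty}\ \min_{|x|\le v't}u\ge1/J
\qquad\hbox{for every }v'<2\sqrt{D(1-\varepsilon)} .
\]
After global initiation, comparison with a spatially constant solution
gives a positive lower bound on all of $\mathbb R^d$.

\end{document}
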